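\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\KS}{\operatorname{KS}}

\title[The $p$-rank strata of trielliptic curves]
{Irreducibility of the $p$-rank strata of the moduli space of trielliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\equiv 2\bmod 3$ be an odd prime. We determine which $p$-rank strata of the moduli space of trielliptic curves in characteristic $p$ are irreducible, for every genus $g\ge3$. For signature $(r,s)$ with $r\ne s$, all of them are. For signature $(r,r)$, the $p$-rank $f$ stratum is irreducible if and only if $f\ge 2r-2$. In both cases every component has the expected dimension.
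\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. If $Y$ is a smooth projective connected $k$-curve of genus $g$, then $\operatorname{Jac}(Y)[p](k)\simeq(\ZZ/p\ZZ)^f$ for some $0\le f\le g$, called the \emph{$p$-rank} of $Y$.

The $p$-rank strata of the moduli space of curves have codimension $g-f$ \cite{FV}. So do those of the hyperelliptic locus when $p$ is odd \cite{GP}. Their boundary and monodromy are studied in \cite{AP08,AP11}. Finding their irreducible components is a harder problem. On Shimura varieties, it can be approached with Hecke correspondences \cite{Chai,Achter}, but these do not preserve loci of Jacobians.

A \emph{trielliptic curve} is a $\ZZ/3\ZZ$-cover of $\PP^1$. The components $\calt_{(r,s)}$ of the moduli space of smooth trielliptic curves are indexed by the signature $(r,s)$, where $g=r+s$. Suppose that $p\equiv2\bmod3$ is odd. Then the $p$-rank is even and at most $2\min\{r,s\}$, and Bouw showed that this bound is attained \cite{Bouw}.

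Ozman, Pries and Weir proved that the stratum $\calt^f_{(r,s)}$ is non-empty for each such $f$, and has at least one component of dimension $\max\{r,s\}-1+f/2$ \cite[Theorem 1.2]{OPW}. They found the dimension of all components when $\min\{r,s\}\le 2$ or the codimension is one, and deduced from \cite{Achter} that $\calt^0_{(1,3)}$ is irreducible. They also identified the obstacle to going further: because of unbalanced degenerations, the strata of the compactification can have components that lie in the boundary. Other work on cyclic covers concerns the generic Newton polygon \cite{Blache} and the existence of non-generic ones \cite{LMPT,LMS}.

The main result of this paper decides irreducibility for all of these strata.

\begin{theorem}\label{Tmain} [See Theorems~\ref{Tirr} and~\ref{Tequal}]
Let $p\equiv2\bmod3$ be odd, let $(r,s)$ be a trielliptic signature with $r+s\ge3$, and let $0\le f\le2\min\{r,s\}$ be even.
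\begin{enumerate}
\item If $r\ne s$, then $\calt^f_{(r,s)}$ is irreducible. It remains irreducible when the branch points are labeled.
\item If $r=s$, then $\calt^f_{(r,s)}$ is irreducible if and only if $f\ge2r-2$.
\end{enumerate}
\end{theorem}

The proof also answers questions about the dimension and the boundary that were left open in \cite[Section 6]{OPW}.

\begin{theorem} [See Theorem~\ref{Tdim} and Corollary~\ref{Cboundary}]
Under the same hypotheses, $\calt^f_{(r,s)}$ has pure dimension $\max\{r,s\}-1+f/2$. If $r\ne s$, its closure contains a tree of $g$ supersingular elliptic curves and meets every non-empty boundary divisor $\Delta_i$ with $i\ge1$.
\end{theorem}

The general plan is that of \cite{DM}: show that all components pass through the same part of the boundary, and then work locally there. We avoid the unbalanced degenerations by holding the branch points of one inertia class fixed (Section~\ref{Scollide}).

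The main difficulty is local. In the critical case $s=r+1$, the $p$-rank $0$ stratum has $p+1$ branches along the relevant boundary locus, and monodromy along that locus does not in general permute them transitively. In Section~\ref{Slocal}, we label the branches using the determinant of de Rham cohomology. We then find an irreducible curve, on a toric blow-up of a deeper boundary point, which joins all the labels. The induction is carried out in Section~\ref{Sirr}, starting from Picard curves, where irreducibility comes from a class number being one. Section~\ref{Sequal} treats the case $r=s$.

\section{Background}

Throughout, $p\equiv 2\bmod 3$ is odd and $q=p^2$.

\subsection{Trielliptic curves and their moduli}

A \emph{signature} is a pair $(r,s)$ of non-negative integers such that $n_1=2s-r+1$ and $n_2=2r-s+1$ are non-negative. A trielliptic curve with this signature has an equation $y^3=h_1(x)h_2(x)^2$, where $h_1h_2$ is squarefree and $\deg h_i=n_i$. Its regular differentials form the sum of the two eigenspaces
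\[\LL_a=\{u\,dx/y\mid \deg u<r\},\qquad \LL_b=\{v\,h_2\,dx/y^2\mid\deg v<s\}.\]
We call the roots of $h_1$ \emph{light}, of weight $1/3$, and the roots of $h_2$ \emph{heavy}, of weight $2/3$. A form in $\LL_b$ vanishes at a light point only if $v$ does. Inverting the group action exchanges $r$ with $s$, and light with heavy.

Label the $n=r+s+2$ branch points, and write $\mu(J)$ for the total weight of a set $J$ of labels. Let $Z^f_{r,s}\subset M_{0,n}$ be the locus where the $p$-rank is $f$, and let $Z_{r,s}=Z^0_{r,s}$. The coarse space of $\calt^f_{(r,s)}$ is the image of $Z^f_{r,s}$ under a finite map. These loci are non-empty for all even $f\le2\min\{r,s\}$, by \cite[Theorem 1.2]{OPW}. (In genus one, the curve has $j=0$ and is supersingular.)

Let $\calm_{r,s}$ be the stack of labeled admissible covers of compact type. It is a smooth Deligne--Mumford stack \cite{AP07}. Its coarse space is the complement in $\overline M_{0,n}$ of the boundary divisors $D_J$ with $\mu(J)\in\ZZ$. The automorphism group of a point has one factor $\ZZ/3\ZZ$ for each component of the curve. For each node, the automorphism which is the generator on one side and the identity on the other acts on the deformation space as a reflection. It multiplies the smoothing parameter of that node by a primitive cube root of unity.

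\subsection{The Cartier operator and purity}

Let $\omega=\LL_a\oplus\LL_b$ be the Hodge bundle. We view the Cartier operator as a linear map $\C:\omega\to\omega^{(p)}$. It restricts to maps $A:\LL_a\to\LL_b^{(p)}$ and $B:\LL_b\to\LL_a^{(p)}$. Thus $f=2\gamma$, where $\gamma$ is the stable rank of $\C^2$ on $\LL_a$.

For a linear form $c$ on $\omega$, let $c^+=c^{(p)}\circ\C$, which is again a linear form. For a curve of genus $g$ and $p$-rank $f$, the equations $c^p=c^+$ define a subscheme $\mathcal G\subset\omega$ of length $p^g$. It has $p^f$ geometric points, and its tangent space at the origin is $\ker\C$.

We use Oort's purity theorem \cite[Lemma 1.6]{Oort74} in the following form.

\begin{lemma}\label{Lpurity}
Consider a $q$-linear endomorphism of a vector bundle on an irreducible variety, with generic stable rank $\gamma_0$. For $\gamma_1\le\gamma_0$, each component of the closed locus where the stable rank is at most $\gamma_1$ has codimension at most $\gamma_0-\gamma_1$.
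\end{lemma}

\begin{proof}
Pass to a finite normal cover on which the $q^{\gamma_0}$ generic fixed vectors are rational sections. The scheme of fixed vectors is \'etale, so the stable rank drops exactly where one of these sections is not regular. That locus has pure codimension one. Now use induction.
\end{proof}

\subsection{The derivative of the Cartier operator}

Let $\mathcal H=\mathcal H_a\oplus\mathcal H_b$ be the de Rham bundle on $\calm_{r,s}$. The map $\C$ extends to a horizontal surjection $V:\mathcal H\to\omega^{(p)}$. Its adjoint $F:(\omega^\vee)^{(p)}\to\mathcal H$ is an isomorphism onto $\ker V$. We write $Fc$ for $F(c^{(p)})$.

Let $\KS(\eta,u)=\langle\eta,\nabla u\rangle$ be the Kodaira--Spencer pairing on $\omega$. We need two standard facts about it, for forms $\eta,u$ in opposite eigenspaces.
\begin{enumerate}
\item[(K1)] On a smooth curve, $\KS(\eta,u)$ is the invariant quadratic differential $\eta u$.
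\item[(K2)] Suppose that $\eta$ and $u$ are supported on two components which meet at a node, and that neither vanishes there. Then $\KS(\eta,u)$ is a non-zero multiple of $dz$, where $z$ is the parameter of the node.
\end{enumerate}
The second fact is the algebraic form of \cite[Corollary 3.2]{Fay}. It follows by taking the residue of the product of the two forms in the local model $x_1x_2=z$.

The next lemma is a classical computation, compare \cite{Koblitz}.

\begin{lemma}\label{LKS}
At a point $x\in\calm_{r,s}(k)$, the map $c\mapsto Fc$ is a $p$-linear bijection from $\{c\mid c^+=0\}$ to $\ker\C$. It sends linear forms on $\LL_a$ into $\LL_a$, and those on $\LL_b$ into $\LL_b$. In particular,
\begin{equation}\label{Edual}
\dim\ker B-\dim\ker A=s-r.
\end{equation}
If $c$ and $u$ are local sections of $\omega^\vee$ and $\omega$, and $c^+$ vanishes at $x$, then $d(c^+(u))=\pm\KS(Fc,u)$ at $x$.
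\end{lemma}

\begin{proof}
We have $\langle Fc,u\rangle=\pm c^+(u)$. Since $\omega$ is Lagrangian, $c^+=0$ if and only if $Fc\in\omega\cap\ker V=\ker\C$. Since $V$ and $c^{(p)}$ are horizontal, $d(c^+(u))=c^{(p)}(V\nabla u)=\pm\langle Fc,\nabla u\rangle$.
\end{proof}

Suppose $r<s$. We call a curve \emph{regular} if it has $p$-rank $0$, the map $A$ is injective, and the kernel of $\C^2$ on $\LL_a$ has dimension at most one. Then $B$ is surjective by \eqref{Edual}. When $s=r+1$, regular means that $\C$ is nilpotent with a single Jordan block.

The cyclic coordinates used below are modeled on the Cayley--Hamilton method of \cite{Oort00}.

\begin{lemma}\label{Lsmooth}
Let $1\le r<s$, and work near a smooth regular curve. Let $u_1$ be a linear form on $\LL_a$ which is non-zero on $\ker\C^2$ at that curve. Let $u_{j+1}=u_j^{++}$ and write $u_{r+1}=\sum_{j=1}^rX_ju_j$. Then the locus $\gamma\le\gamma_0$ is $X_1=\dots=X_{r-\gamma_0}=0$, and the differentials $dX_j$ are independent.
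\end{lemma}

\begin{proof}
The forms $u_1,\dots,u_r$ are a basis. The fixed vectors of $\C^2$ correspond to the roots of $T^{q^r}-\sum X_jT^{q^{j-1}}$, which gives the first claim. Apply Lemma~\ref{LKS} to $c=u_r^+$, which is non-zero because $B$ is surjective. By (K1), the $dX_j$ are the products of the non-zero form $Fc$ with a basis of $\LL_a$.
\end{proof}

\subsection{The determinant torsor}

Let $s=r+1$ and $\mathcal D=\det\LL_b\otimes(\det\LL_a)^{-1}$. The Hodge filtration identifies $\det\mathcal H_b$ with $\mathcal D$. The filtration by $\ker V$ identifies it with $\mathcal D^{-p}$. Comparing the two gives a nowhere vanishing section $\kappa$ of $\mathcal D^{p+1}$ on $\calm_{r,r+1}$.

Let $\eta$ generate $\ker\C$ for a regular curve. Choose $e_0=\eta,e_1,\dots,e_{2r}$, alternately in $\LL_b$ and $\LL_a$, with $\C e_j=e_{j-1}^{(p)}$. Then
\[\delta(\eta)=(e_0\wedge e_2\wedge\dots\wedge e_{2r})\otimes(e_1\wedge e_3\wedge\dots\wedge e_{2r-1})^{-1}\in\mathcal D\]
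depends only on $\eta$. It is homogeneous in $\eta$ of degree
\[M_r=1-p+\dots+p^{2r}=(p^{2r+1}+1)/(p+1).\]
Let $w_0,\dots,w_{2r}$ be the dual basis, and write $Fw_{2r}=\iota\eta$. Consider the basis $e_0,e_2,\dots,e_{2r},Fw_0,Fw_2,\dots,Fw_{2r-2}$ of $\mathcal H_b$. Under the two identifications, its determinant is $\pm\delta(\eta)$ and $\pm\iota^{-1}\delta(\eta)^{-p}$. Hence
\begin{equation}\label{Ekappa}
\kappa=\pm\iota\,\delta(\eta)^{p+1}.
\end{equation}

\begin{lemma}\label{Ltorsor}
Let $r\ge1$ and $c_0\in k^*$. Let $\calk$ be the $\mu_{p+1}$-torsor $\{\Lambda\in\mathcal D\mid\Lambda^{p+1}=c_0\kappa\}$. Then $\calk/\mu_3$ is a disjoint union of $(p+1)/3$ copies of $\calm_{r,r+1}$.
\end{lemma}

We call these copies the \emph{sheets}.

\begin{proof}
Let $N=(p+1)/3$. Automorphisms of points have order dividing $3$, so $\calk/\mu_3$ descends to a $\mu_N$-torsor on the coarse space. Over $M_{0,n}$, it is given by an $N$th root of a unit $\prod_{i<j}(x_i-x_j)^{e_{ij}}$, where $e_{ij}=e_{ji}$ and $\sum_{j\neq i}e_{ij}=0$ for each $i$. The torsor is unramified along $D_J$ when $\mu(J)\notin\ZZ$. So $\sum_{\{i,j\}\subset J}e_{ij}\equiv0\bmod N$ for such $J$.

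We work modulo $N$, with $l,l'$ light and $h,h'$ heavy. Sets of size two give $e_{ll'}=e_{hh'}=0$. Sets of size three then give $e_{lh}=-e_{l'h}=-e_{lh'}$. There are at least three light points, so all $e_{lh}$ equal one element $e$ with $2e=0$. The row sums give $re=(r+3)e=0$. Thus $e=0$, and the unit is an $N$th power.
\end{proof}

\section{Collisions of branch points}\label{Scollide}

\subsection{The dimension of the strata}

Regard $h_1$ and $h_2$ as binary forms, and let $H=(h_1h_2^2)^{(q-1)/3}$. As in \cite{Bouw}, the operator $\C^2$ on $\LL_a$ is given by
\begin{equation}\label{Epoly}
u\mapsto \C^2(Hu\,dx)/dx,\qquad\deg u<r.
\end{equation}
It is dual to the map $\xi\mapsto H\xi^q$ on $H^1(\PP^1,\mathcal O(-r-1))$. This makes sense for arbitrary forms $h_1,h_2$, so $\gamma$ is defined on all of $(\PP^1)^n$.

For a partition $\pi$ of the labels, let $U_\pi\subset(\PP^1)^n$ be the set of configurations in which two points coincide exactly when their labels lie in the same block. Call a block $J$ \emph{integral} if $\mu(J)\in\ZZ$. The \emph{merged configuration} has one point for each non-integral block, with weight the fractional part of $\mu(J)$. Its signature is
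\[r'=r-\sum_J\lfloor\mu(J)\rfloor,\qquad s'=s-\sum_J\lfloor\,|J|-\mu(J)\rfloor.\]
Let $\gamma'$ be its stable rank. If every block is integral, then $r'=s'=-1$, and we set $\gamma'=-1$.

\begin{lemma}\label{Lmerge}
On $U_\pi$, we have $\gamma=\gamma'+j$, where $j$ is the number of integral blocks.
\end{lemma}

\begin{proof}
Suppose $r\geq 1$ and there is a block of weight $\mu\ge1$ at $x=0$. The hyperplane $u(0)=0$ is stable under \eqref{Epoly}. The restriction to it is the operator obtained by lowering the weight of that block by one. On the quotient line, the operator is given by the coefficient of $x^{q-1}$ in $H$. It is zero if $\mu>1$ and bijective if $\mu=1$. Repeat this step as long as possible. The only way to end with a block of weight at least one is to have $r=0$ and a single block of weight one, and then $\gamma=0$.
\end{proof}

The proof of the next result is an induction using the boundary, as in \cite{FV,GP}. The point of working in $(\PP^1)^n$ is that we can choose which branch points collide.

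\begin{theorem}\label{Tdim}
Every component of $Z^f_{r,s}$ has dimension $\max\{r,s\}-1+f/2$. The locus $Z^f_{r,s}$ is dense in the locus of $p$-rank at most $f$ in $M_{0,n}$. Moreover, for all $\pi$ and $\gamma_0\geq 0$,
\begin{equation}\label{Ebound}
\dim\big(U_\pi\cap\{\gamma\le\gamma_0\}\big)\le\max\{r',s'\}+2+\gamma_0.
\end{equation}
\end{theorem}

\begin{proof}
We prove \eqref{Ebound} by induction on $n$. If $\pi$ is not the discrete partition, it follows from the inductive hypothesis and Lemma~\ref{Lmerge}. Indeed, each integral block adds one to the dimension and one to $\gamma$.

For the discrete partition, we may assume $1\le r\le s$. Let $W$ be a component of the locus $\gamma\le\gamma_0$ among configurations of distinct points. It is stable under $\mathrm{PGL}_2$, so $\overline W$ contains the small diagonal. Hence $\overline W\cap\{x_i=x_j\}$ is non-empty of dimension $\dim W-1$, for all $i\ne j$.

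If there is a heavy point, take $i$ light and $j$ heavy. Every partition joining $i$ and $j$ then has $r'<r$ and $s'<s$. Otherwise $s=2r+1$, and every partition joining two light points has $s'<s$. In both cases $\max\{r',s'\}\le s-1$. Thus $\dim W-1\le s+1+\gamma_0$, which proves \eqref{Ebound}.

For $\gamma_0\le r$, Lemma~\ref{Lpurity} gives $\dim W\ge n-(r-\gamma_0)=s+2+\gamma_0$. The first two claims follow after dividing by $\mathrm{PGL}_2$.
\end{proof}

\subsection{Keeping the heavy points apart}

Let $r<s$. Write $W_{r,s}$ for the set of configurations of distinct points with $\gamma=0$. It has pure dimension $s+2$. Call a configuration, or its partition, \emph{mild} if no two heavy points coincide. A \emph{triple} is a set consisting of two light labels and one heavy label.

\begin{lemma}\label{Lmild}
Let $r<s$.
\begin{enumerate}
\item A mild partition which is not discrete has $\max\{r',s'\}\le s-1$. If $s'=s-1$ and no block is integral, then exactly one block is not a singleton, and it is a light pair or a triple.
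\item Every mild configuration with $\gamma=0$ lies in the closure of $W_{r,s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A block with $i$ light and $j\le1$ heavy points lowers $s$ by $\lfloor(2i+j)/3\rfloor$. This is positive when $i+j\ge2$, and equals one only for $(i,j)=(1,1),(2,0),(2,1)$. The first of these blocks is integral. This proves (1).

By Lemma~\ref{Lpurity}, each component of $\{\gamma=0\}\subset(\PP^1)^n$ has dimension at least $s+2$. If it contains a mild configuration, then it meets $W_{r,s}$, by (1) and \eqref{Ebound}.
\end{proof}

\begin{proposition}\label{Pnested}
If $r<s$, then the closure of each component of $Z^f_{r,s}$ contains a component of $Z_{r,s}$.
\end{proposition}

\begin{proof}
Let $f=2\gamma_0$, and let $W\subset(\PP^1)^n$ correspond to the given component. Fix the heavy points of one configuration in $W$. The fiber of $\overline W$ over them has dimension at least $n_1-r+\gamma_0>\gamma_0$. Consider the cone of forms $h_1$ coming from a component of this fiber. At its vertex, $\gamma=0$. By Lemma~\ref{Lpurity}, the cone contains a non-zero form with $\gamma=0$.

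Thus $\overline W$ contains a mild configuration with $\gamma=0$. A component of $\overline W\cap\{\gamma=0\}$ through it has dimension at least $\dim W-\gamma_0=s+2$. By Lemma~\ref{Lmild}(1) and \eqref{Ebound}, it is the closure of a component of $W_{r,s}$.
\end{proof}

\subsection{Tails of genus two}

Let $I$ be a triple. A point of $D_I$ is a pair $(\tau,Y)$, where $\tau$ is a tail of signature $(1,1)$ attached at a light point of a curve $Y$ of signature $(r-1,s-1)$. By Theorem~\ref{Tdim}, only finitely many tails have $p$-rank $0$. Exactly one of them is singular, and we denote it by $\sigma$.

The tail $\sigma$ is a union of two elliptic curves $E_a$ and $E_b$, of signatures $(1,0)$ and $(0,1)$. The curve $E_b$ carries the two light points. The curve $E_a$ carries the heavy point and is attached to $Y$.

\begin{lemma}\label{Lproper}
Let $\tau$ have $p$-rank $0$ and let $Y\in Z_{r-1,r}$. Near $(\tau,Y)$, the $p$-rank $0$ locus of $\calm_{r,r+1}$ has pure dimension $r$ and meets the boundary in dimension $r-1$. In particular, it coincides there with the closure $\overline Z_{r,r+1}$.
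\end{lemma}

\begin{proof}
The boundary divisors through the point are $D_I$ and, if $\tau=\sigma$, the divisor of the light pair in $I$. The $p$-rank $0$ locus in the first is a finite union of copies of $Z_{r-1,r}$. In the second, away from $D_I$, it is $Z_{r,r}$. Both have dimension $r-1$. Now apply Lemma~\ref{Lpurity} and Theorem~\ref{Tdim}.
\end{proof}

\section{Branches of the $p$-rank $0$ stratum at the boundary}\label{Slocal}

\subsection{Local equations}\label{Ssetup}

Let $m\ge0$ and $d\in\{1,2\}$. Let $Y$ be a smooth regular curve of signature $(m,m+1)$, and let $\eta$ generate $\ker\C$. The form $\eta$ vanishes at no more than $m$ of the $m+3$ light points. Choose light points $P_1,\dots,P_d$ where it does not vanish, and attach a copy of $\sigma$ at each. This gives a point $Y_0$ of $\calm_{m+d,m+d+1}$. We work in an \'etale neighborhood $\mathcal N$ of $Y_0$ on which the automorphisms of the tails act.

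Choose linear forms $w$ and $\beta_i$ on $\LL_b$, and $\alpha_i$ on $\LL_a$, which are eigenvectors for these automorphisms. At $Y_0$, we require that $w$ is supported on $Y$ with $w(\eta)=1$. We also require that $\alpha_i$ and $\beta_i$ are non-zero and supported on the components $E_a$ and $E_b$ of the $i$th tail.

Let $w_0=w$ and $w_{j+1}=w_j^+$. The forms $w_0,\dots,w_{2m},\alpha_i,\beta_i$ are a basis of $\omega^\vee$. On $\mathcal G$ we have $w_j=w^{p^j}$, and the remaining equations are
\begin{align}
w^{p^{2m+1}}&=\sum_{j<m}X_jw^{p^{2j+1}}+\sum_iz_i\alpha_i,\label{E0}\\
\beta_i^p&=t_i\alpha_i+\sum_{j\text{ odd}}O(z_i)\,w^{p^j}+O(z_1z_2)\,\alpha_{i'},\label{E1}\\
\alpha_i^p&=t_i'\beta_i+z_i'w+\sum_{j>0\text{ even}}O(z_i)\,w^{p^j}+O(z_1z_2)\,\beta_{i'}.\label{E2}
\end{align}
Here $O(z)$ denotes a multiple of $z$, and $i'=3-i$. The terms involving $i'$ are absent when $d=1$.

To justify this shape, note that a coefficient which links the two sides of a node is an eigenfunction of the corresponding reflection, with non-trivial eigenvalue. So it is divisible by the parameter of that node. By Lemma~\ref{LKS} and (K2), both $z_i$ and $z_i'$ are unit multiples of the parameter of the node $P_i$. In the same way, $t_i$ and $t_i'$ are unit multiples of the parameter of the node inside the $i$th tail. By Lemma~\ref{LKS} and (K1), the functions $X_j,t_i,z_i$ are part of a system of parameters at $Y_0$.

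The value of $t_i'/t_i$ at $Y_0$ depends only on the forms $\alpha_i,\beta_i$ on $\sigma$. We fix these forms once and for all so that this value is $1$. We rescale $w$ and $\eta$ so that $z_1'/z_1=1$ at $Y_0$. If $d=2$, we rescale $\alpha_2$ and $\beta_2$ by a common constant so that $z_2'/z_2=1$ at $Y_0$ as well.

Define auxiliary quantities $\theta_i,\zeta_i$ by $t_i=\theta_i^{p-1}$ and $z_i=\theta_i^p\zeta_i$. Let $M_j'=1+q+\dots+q^j$, so that
\begin{equation}\label{Ecoprime}
pM_j-(p-1)M_j'=1.
\end{equation}
The following are Laurent monomials in the $t_i$ and $z_i$:
\[\varpi_i=\zeta_i^{1-p}=\frac{t_i^p}{z_i^{p-1}},\qquad
\rho_{i,j}=\theta_i\zeta_i^{M_j}=\frac{z_i^{M_j}}{t_i^{M_j'}},\qquad
\psi_{i,j}=\theta_{i'}^{p+1}\zeta_{i'}^{1+p^j}\zeta_i^{1-p^j}.\]
Note that $\rho_{i,j}=\varpi_i^{p^{2j+1}}\rho_{i,j+1}$.

Suppose that the linear part of \eqref{E1}--\eqref{E2} in the variables $\alpha_i,\beta_i$ is invertible. Then these equations have a unique formal solution through the origin,
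\[\alpha_i=\sum_{j\text{ odd}}c_{i,j}w^{p^j},\qquad \beta_i=\sum_{j\text{ even}}c_{i,j}w^{p^j}.\]
Substitute it in \eqref{E0}. The local ring of $\mathcal G$ at the origin is then the ring of power series in $w$ modulo $\sum_jN_jw^{p^{2j+1}}$, where
\[N_j=-X_j-\sum_iz_ic_{i,2j+1},\qquad X_m:=-1,\quad X_j:=0\ \text{ for }j>m.\]
Since $\mathcal G$ has length $p^{2m+2d+1}$, \emph{the $p$-rank is $0$ if and only if $N_0=\dots=N_{m+d-1}=0$}. In that case, $\ker\C$ is a line, so the curve is regular.

\begin{lemma}\label{Lexpand}
Let $\mathcal O_{\mathcal N,Y_0}\to S$ be a local homomorphism to a local domain $(S,\mathfrak m)$ in which all $t_i,z_i$ are non-zero. Suppose that $\varpi_i\in\mathfrak m$. If $d=2$, suppose also that $\psi_{i,j}\in\mathfrak m$ for $j\le2m+3$. Then the formal solution exists, and
\[c_{i,j}=-\theta_i\zeta_i^{p^j}u_{i,j}\quad\text{with }u_{i,j}\in1+\mathfrak m,\qquad\text{for }j<2m+2d.\]
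Consequently, for $j<m+d$,
\begin{equation}\label{EN}
N_j=-X_j+\sum_i\rho_{i,j}^{p+1}u_{i,2j+1}.
\end{equation}
\end{lemma}

\begin{proof}
Take the coefficient of $w^{p^j}$ in \eqref{E1} or \eqref{E2}, and divide by $-\theta_i^p\zeta_i^{p^j}$. For $j\ge1$, the result is
\[(1+\mathfrak m)\,u_{i,j}=u_{i,j-1}^p+O(\zeta_i^{1-p^j})+O(\psi_{i,j})\,u_{i',j}.\]
For $j=0$, the first two terms on the right are replaced by $z_i'/z_i$. When $j\geq 1$, the monomial $\zeta_i^{1-p^j}$ is a positive power of $\varpi_i$. So for each $j$ in the given range, this is a linear system over $S$ whose matrix is the identity modulo $\mathfrak m$. The cases $j=0,1$ give the required invertibility. The claim about $u_{i,j}$ follows by induction.
\end{proof}

\subsection{One tail}

Let $d=1$ and drop the index $i$. Put $\rho=\rho_m$. By \eqref{Ecoprime}, the substitution
\begin{equation}\label{Echart1}
t=\rho^{p-1}\varpi^{M_m},\qquad z=\rho^p\varpi^{M_m'},\qquad(\varpi,\rho)\in\mathbb A^1\times\mathbb G_m,
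\end{equation}
defines a smooth chart of a toric blow-up of $\mathcal N$.

\begin{proposition}\label{Pone}
The inverse image of $\overline Z_{m+1,m+2}$ in $\mathcal N$ has $p+1$ branches at $Y_0$. They are distinguished by the limit of $z^{M_m}/t^{M_m'}$, which runs through the roots of $\rho^{p+1}=-1$. The normalization of each branch is smooth, and its reduced boundary maps isomorphically to the germ of $\sigma\times Z_{m,m+1}$. The generic curve on each branch is regular.
\end{proposition}

\begin{proof}
Lemma~\ref{Lexpand} applies to the local rings of the chart at the points above $Y_0$. For $j<m$, it shows that $N_j\equiv-X_j\bmod\varpi$. On the fiber above $Y_0$, it shows that $N_m=1+\rho^{p+1}$. So the scheme $N_0=\dots=N_m=0$ meets this fiber in $p+1$ points. At each of them, the Jacobian matrix with respect to $X_0,\dots,X_{m-1},\rho$ is invertible. This gives $p+1$ smooth germs on which $\varpi$ is a parameter. They are quasi-finite over $\mathcal N$, and the chart is an open immersion where $\varpi\ne0$. So they are the normalizations of $p+1$ branches, with the stated properties.

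It remains to see that there are no other branches. By Lemma~\ref{Lproper}, no branch lies in $tz=0$. Choose a valuation ring dominating the local ring of a branch. Suppose $|\zeta|\le1$. Then
\[|c_0|\le|\theta|,\qquad |c_j|\le\max\{|c_{j-1}|^p,|z|\}/|t|,\]
so $|c_j|\le|\theta|<1$ for all $j$. This makes $N_m=1-zc_{2m+1}$ non-zero, which is impossible. Hence $|\varpi|<1$. Now Lemma~\ref{Lexpand} and the equation $N_m=0$ show that $\rho^{p+1}$ reduces to $-1$. So the valuation is centered at one of the $p+1$ points above.
\end{proof}

Fix the label of the attaching point $P$. Let $Z^\circ_m\subset Z_{m,m+1}$ be the open set of regular curves for which $\eta$ does not vanish at $P$. Define the \emph{label} of a branch at $(\sigma,Y)$, for $Y\in Z_m^\circ$, to be
\[\Lambda=\delta(\eta)\cdot\lim\frac{t^{M_m'}}{(z')^{M_m}}\in\mathcal D_Y.\]
The limit is taken along the branch. It depends on $t$ and $z'$ only through their differentials at $Y_0$. By Lemma~\ref{LKS}, $dt$ is independent of all choices, and $dz'=\pm\KS(F\alpha,\eta)$ is linear in $\eta$. Since $\delta$ has degree $M_m$, the label does not depend on the choice or the normalization of $w$ and $\eta$.

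Also $dz=\pm\KS(Fw_{2m},a)$, where $a$ is the form on $E_a$ dual to $\alpha$. So the normalization $z'/z=1$ makes the number $\iota$ in \eqref{Ekappa} a constant independent of $Y$. With that normalization, $\Lambda=\delta(\eta)/\rho$, and therefore $\Lambda^{p+1}=c_0\kappa$ for a constant $c_0$. By Proposition~\ref{Pone}, the branches along $\sigma\times Z_m^\circ$ form an \'etale cover of $Z_m^\circ$. We have shown that \emph{the labels identify this cover with the restriction of $\calk$}.

\subsection{Two tails}

\begin{proposition}\label{Ptwo}
Let $m\ge0$. Suppose that $Z_{m,m+1}$ contains a regular curve and that $Z_{m+1,m+2}$ is irreducible. Then $Z^\circ_{m+1}$ is non-empty, and all branches along $\sigma\times Z_{m+1}^\circ$ belong to the same component of $Z_{m+2,m+3}$.
\end{proposition}

\begin{proof}
The set $Z_{m+1}^\circ$ is non-empty by Proposition~\ref{Pone}, after relabeling the light points.

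The component to which a branch belongs is a locally constant function on the restriction of $\calk$ to $Z_{m+1}^\circ$. The automorphisms of $\sigma$ multiply $t$ and $z$ by arbitrary cube roots of unity, and they do not change this component. By \eqref{Ecoprime}, they multiply the label by arbitrary elements of $\mu_3$. Since $Z_{m+1}^\circ$ is connected, the component depends only on the sheet of $\calk/\mu_3$ containing the label (Lemma~\ref{Ltorsor}). So it suffices to find one component which has a branch on every sheet.

\smallskip
{\bf Step 1: a second chart.} Take $d=2$ in Section~\ref{Ssetup}. Use the coordinates
\[\varpi=\varpi_2,\qquad\varepsilon=\varpi_1/\varpi_2,\qquad\rho=\rho_{2,m},\qquad\xi=\rho_{1,m+1}/\rho_{2,m+1}.\]
Then $t_2,z_2$ are given by \eqref{Echart1}, and
\[t_1=\xi^{p-1}\varepsilon^{M_{m+1}}t_2,\qquad z_1=\xi^p\varepsilon^{M_{m+1}'}z_2.\]
Letting $(\varpi,\varepsilon,\rho,\xi)$ range over $\mathbb A^2\times\mathbb G_m^2$ gives a smooth chart of a toric blow-up of $\mathcal N$.

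We check that $\varpi$ divides $\psi_{i,j}$ on this chart for $j\le2m+3$. Consider a valuation with $|\varpi|<1$, $|\varepsilon|\le1$ and $|\rho|=|\xi|=1$. Then $|\zeta_1|\ge|\zeta_2|>1$. For both values of $i$,
\[|\theta_i^{p+1}\zeta_i^{1+p^{2m+3}}|=|\zeta_2|^{p^{2m+3}-p^{2m+1}}.\]
Hence $|\theta_i^{p+1}\zeta_i^{1+p^j}|\le|\zeta_2|^{p^j-p^{2m+1}}$ for $j\le 2m+3$. So $|\psi_{i,j}|\le|\zeta_2|^{1-p^{2m+1}}\le|\varpi|$, as claimed. Thus Lemma~\ref{Lexpand} applies at every point of the chart above $Y_0$.

\smallskip
{\bf Step 2: an irreducible curve.} Near the fiber above $Y_0$, let $\mathcal Z$ be the scheme defined by
\[N_0=\dots=N_m=0,\qquad N_{m+1}/\rho_{2,m+1}^{p+1}=0.\]
By \eqref{EN}, $N_j\equiv-X_j\bmod\varpi$ for $j<m$. Since $\rho_{1,m}=\xi\rho\,\varepsilon^{p^{2m+1}}$, the last two equations restrict on the fiber to
\[1+\rho^{p+1}\big(1+\xi^{p+1}\varepsilon^{(p+1)p^{2m+1}}\big)=0,\qquad1+\xi^{p+1}=0.\]
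The Jacobian matrix with respect to $X_0,\dots,X_{m-1},\rho,\xi$ is invertible at every solution. So $\mathcal Z$ is smooth along the fiber, and is smooth over the $(\varpi,\varepsilon)$-plane there. Its points with $\varpi\varepsilon\ne0$ represent smooth curves of $p$-rank $0$.

Fix $\xi_0$ with $\xi_0^{p+1}=-1$. The part of the fiber of $\mathcal Z$ where $\xi=\xi_0$ is the curve
\[\Gamma:\quad\rho^{p+1}\,(1-\varepsilon^{p+1})^{p^{2m+1}}=-1.\]
This curve is irreducible, because it is a Kummer cover of the $\varepsilon$-line which is totally ramified over $\varepsilon=1$. As $\mathcal Z$ is smooth along $\Gamma$, a single component of $\mathcal Z$ meets $\Gamma$. It maps into the closure of a single component $Z$ of $Z_{m+2,m+3}$.

\smallskip
{\bf Step 3: the labels.} A point of $\mathcal Z$ with $\varepsilon=0$ and $\varpi\ne0$ lies over a curve $(\sigma,Y')$, where $Y'$ is a smoothing of $Y$ together with the second tail. The germ of $\mathcal Z$ at this point is a branch at $(\sigma,Y')$. In what follows, $\sim$ denotes equality up to a regular function with value $1$ on $\Gamma$.

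The coefficients of $w^{p^j}$ in the formal solution, for $j\le2m+2$, give a basis $e_0,\dots,e_{2m+2}$ of the differentials on $Y'$ with $\C e_0=0$ and $\C e_j=e_{j-1}^{(p)}$. The vector $e_j$ has $w_j$-coordinate $1$ if $j\le2m$, and its other $w$-coordinates vanish. Its tail coordinate is $c_{2,j}$. So the change of basis is triangular. If $\delta_0$ is the frame of $\mathcal D$ given by our coordinates, then
\[\delta(e_0)=\frac{c_{2,2m+2}}{c_{2,2m+1}}\,\delta_0\sim\varpi^{-p^{2m+1}}\delta_0.\]

The function $c_{2,0}\sim-z_2/t_2$ is regular on the chart. By \eqref{E2}, the function $z'$ attached to $\eta=e_0$ is therefore $z_1'+O(z_1z_2)c_{2,0}\sim z_1$. In particular, $Y'\in Z^\circ_{m+1}$. Moreover,
\[z_1^{M_{m+1}}/t_1^{M_{m+1}'}=\rho_{1,m+1}=\xi\rho\,\varpi^{-p^{2m+1}}.\]
Hence the label of the branch is $\Lambda\sim\delta_0/(\xi\rho)$.

This expression is regular at $\varpi=0$. The curve $\Gamma$ meets $\varepsilon=0$ in the $p+1$ points where $\rho^{p+1}=-1$. They all lie over the same point of $\calm_{m+1,m+2}$, and the values $\delta_0/(\xi_0\rho)$ fill the fiber of $\calk$ over it. So $Z$ has a branch on every sheet.
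\end{proof}

\section{Irreducibility when $r\ne s$}\label{Sirr}

\subsection{The base case}

\begin{proposition}\label{Ppicard}
The curve $Z_{1,2}$ is irreducible.
\end{proposition}

\begin{proof}
Let $\mathcal O=\ZZ[\zeta_3]$. Let $\mathcal S$ be the moduli space over $k$ of principally polarized abelian threefolds with an $\mathcal O$-action of signature $(1,2)$ and a level $\sqrt{-3}$ structure. It is a Picard modular surface for a self-dual Hermitian $\mathcal O$-lattice. Its $p$-rank $0$ locus is its supersingular locus, since the slopes $1/3,2/3$ cannot occur when $p$ is inert.

For a labeled curve of signature $(1,2)$, the $\sqrt{-3}$-torsion of the Jacobian is generated by the differences between the four light points and the heavy point. This identifies it with $\FF_3^4/\langle(1,1,1,1)\rangle$, and gives a morphism $M_{0,5}\to\mathcal S$. The group $S_4\times\{\pm1\}$ acts faithfully on this space. So the morphism is injective on points, by Torelli's theorem. As $Z_{1,2}$ has pure dimension one, it suffices to show that the supersingular locus of $\mathcal S$ is an irreducible curve.

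We use the uniformization theorem \cite[Theorem 6.30]{RZ} and the results of \cite[Section 6]{Vollaard} and \cite[Corollary C]{VW}. They show that the supersingular locus has pure dimension one, and that its components are indexed by
\[G(\QQ)\backslash G(\mathbb A_f)/K(\sqrt{-3}).\]
Here $G$ is the similitude group of a definite Hermitian space of rank $3$ over $\QQ(\zeta_3)$. The group $K$ is the stabilizer of a lattice which is self-dual, up to a scalar, at every prime including $p$. The group $K(\sqrt{-3})$ is its principal congruence subgroup. (The statement is proved at small level, and passes to this level by taking quotients.)

Every positive definite self-dual Hermitian $\mathcal O$-lattice of rank $3$ is isometric to $\mathcal O^3$ \cite{Feit}. So there is one double coset at level $K$. The quotient $K/K(\sqrt{-3})$ embeds in $\mathrm O_3(\FF_3)$, which has order $48$. The signed permutation matrices in $\operatorname{Aut}(\mathcal O^3)$ surject onto this group. So there is also one double coset at level $K(\sqrt{-3})$.
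\end{proof}

\subsection{The case $s=r+1$}

\begin{proposition}\label{Pcritical}
For all $r\ge0$, the locus $Z_{r,r+1}$ is irreducible and its generic curve is regular.
\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=0$ is clear. For $r\geq 1$, regularity follows from irreducibility and Proposition~\ref{Pone}. By Proposition~\ref{Ppicard}, we may assume $r\ge2$. Let $Z$ be a component of $Z_{r,r+1}$, and let $W$ be the corresponding component of $W_{r,r+1}$.

Fix the heavy points of a configuration in $W$. The fiber of $\overline W$ over them is complete and has positive dimension. So some light coordinate $x_l$ takes the value of a heavy coordinate $x_h$ on it. A component of $\overline W\cap\{x_l=x_h\}$ through such a point has dimension $s+1$. Its generic partition is mild and has $r'\le r-1=s-2$. By \eqref{Ebound}, $s'=s-1$. By Lemmas~\ref{Lmerge} and~\ref{Lmild}, the only collision is a triple $I$. Since $Z_{r-1,r}$ is irreducible and there are finitely many tails of $p$-rank $0$, we conclude that
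\begin{equation}\label{Etail}
\overline Z\cap D_I\supset\tau\times Z_{r-1,r}\quad\text{for some tail }\tau.
\end{equation}

Let $J$ be a triple disjoint from $I$. By Lemma~\ref{Lproper}, $\overline Z_{r-1,r}\cap D_J$ contains $\sigma\times Z_{r-2,r-1}$. So $\overline Z$ contains a point consisting of a smooth curve $Y$ with the tail $\tau$ at $I$ and the tail $\sigma$ at $J$. A component of $\overline Z\cap D_J$ through this point has the form $\sigma\times Z'$, where $Z'$ has dimension $r-1$, consists of curves of $p$-rank $0$, and contains $(\tau,Y)$. By Lemma~\ref{Lproper}, $Z'$ is not contained in the boundary. Thus $Z'=\overline Z_{r-1,r}$, and \eqref{Etail} holds for $J$ with the tail $\sigma$.

The disjointness graph on triples is connected. Indeed, it is the tensor product of the complete graph on the $r\ge2$ heavy labels with the Kneser graph of pairs among the $r+3\ge5$ light labels, and the latter is connected and not bipartite. Hence $\overline Z\cap D_I$ contains $\sigma\times Z_{r-1,r}$ for every triple $I$. This holds for every component $Z$. By Proposition~\ref{Ptwo}, there is only one component.
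\end{proof}

\subsection{The general case}

\begin{theorem}\label{Tirr}
Let $r\ne s$ and let $0\le f\le2\min\{r,s\}$ be even. Then $Z^f_{r,s}$ and $\calt^f_{(r,s)}$ are irreducible. The generic curve has $a$-number $|r-s|$.
\end{theorem}

\begin{proof}
We may assume $r<s$. We first show by induction on $n$ that $Z_{r,s}$ is irreducible with regular generic curve. By Proposition~\ref{Pcritical}, we may assume $s\ge r+2$.

For a light pair or triple $J$, let $W_J$ be the closure of the set of configurations with $\gamma=0$ whose only collision is $J$. By induction, $W_J$ is irreducible of dimension $s+1$. Let $W$ be a component of $W_{r,s}$.

Suppose that $\overline W$ contains a mild configuration $x$ in which the points of a light pair $J$ coincide. Intersect $\overline W$ with the diagonal of $J$, and take a component through $x$. It has dimension $s+1$, and $r'\le s-2$. By \eqref{Ebound} and Lemmas~\ref{Lmerge} and~\ref{Lmild}, it is either $W_J$, or $W_I$ for a triple $I\supset J$ whose points coincide in $x$.

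Such an $x$ exists for some $J$, because the fibers of $\overline W$ over the heavy points are complete of positive dimension. Let $J'$ be a light pair disjoint from $J$. Apply Lemma~\ref{Lmild}(2) to the merged signature. It shows that each of $W_J$ and $W_I$ contains a mild configuration having $J'$ as a block. By the previous paragraph, $\overline W\supset W_{J'}$. There are at least five light points, so repeating this step shows that $\overline W\supset W_J$ for every light pair $J$.

Take a general point of $W_J$. There the operator \eqref{Epoly} is that of a regular curve of signature $(r,s-1)$. So near this point, the functions $X_1,\dots,X_r$ of Lemma~\ref{Lsmooth} are defined on $(\PP^1)^n$, and they cut out the locus $\gamma=0$. Their differentials are independent, since they are independent on the diagonal. The locus is therefore smooth at this point, and $W$ is unique.

The map $A$ is given by $u\mapsto\C\big(u\,h_1^{(2p-1)/3}h_2^{(p-2)/3}dx\big)/dx$. At the same point, this is the map $A$ of the merged curve, multiplied by a linear polynomial. So it is injective. By semicontinuity, the generic curve of $W$ is regular. This completes the induction.

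Now let $f$ be arbitrary. By Proposition~\ref{Pnested}, the closure of each component of $Z^f_{r,s}$ contains $Z_{r,s}$. By Lemma~\ref{Lsmooth}, the locus of $p$-rank at most $f$ is smooth at a general point of $Z_{r,s}$. So there is only one component. The map $A$ is generically injective on it, so $\dim\ker\C=s-r$ by \eqref{Edual}.
\end{proof}

For $1\le i\le g-1$, let $\Delta_i$ be the locus of stable trielliptic curves of signature $(r,s)$ with a node that cuts off a curve of genus $i$.

\begin{corollary}\label{Cboundary}
If $r\ne s$, then the closure of $\calt^f_{(r,s)}$ contains a tree of $g$ supersingular elliptic curves. This tree can be chosen in any non-empty $\Delta_i$.
\end{corollary}

\begin{proof}
We may assume $r<s$ and, by Theorem~\ref{Tdim}, $f=0$. Attaching $\sigma$ repeatedly shows that $\overline Z_{r,r+1}$ contains the chain $E_b,E_a,E_b,\dots,E_a,E_b$. The proof of Theorem~\ref{Tirr} shows that $\overline Z_{r,s}$ contains the trees obtained by attaching a further copy of $E_b$ to any $s-r-1$ of the $r$ copies of $E_a$.

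Cutting such a tree along the chain gives every genus, except for one skipped value at each copy of $E_a$ which has an extra tail. If $s\le2r$, some copy has no extra tail. Moving the relevant tail to that copy gives a tree for which the skipped value occurs. If $s=2r+1$, the skipped values are those with $i\equiv2\bmod3$. In that case all points are light, and these $\Delta_i$ are empty.
\end{proof}

\section{The case $r=s$}\label{Sequal}

When $r=s$, the maps $A$ and $B$ have the same corank by \eqref{Edual}. The source of reducibility is that the two composites need not have the same rank.

\begin{lemma}\label{Lasym}
For each $r\ge1$, there is a smooth curve of signature $(r,r)$ for which $\C$ is nilpotent with Jordan blocks of lengths $2r-1$ and $1$, whose kernels lie in $\LL_b$ and $\LL_a$ respectively.
\end{lemma}

\begin{proof}
For $r=1$, take any point of $Z_{1,1}$. Suppose that $Y$ is such a curve for $r=m+1$, and let $\eta$ generate $\ker B$. Attach $\sigma$ at a light point where $\eta$ does not vanish.

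Choose coordinates as in Section~\ref{Ssetup} with $d=1$. Add one more linear form $v$ on $\LL_a$, invariant under the automorphisms of the tail and dual to the short block. Then \eqref{E0} gains a term $X_*v$, and \eqref{E1} gains a term $bv$. There is one new equation, $v^p=v^+$. By Lemma~\ref{LKS}, $X_*$ is a further independent parameter. Under the reflection at the attaching node, $b$ and $z$ have inverse eigenvalues, because $p\equiv-1\bmod3$. So $z^2$ divides $b$.

On the chart \eqref{Echart1}, the function $\nu=-b/t$ is therefore regular and divisible by $z$. Restrict to the smooth hypersurface $X_*=-z\nu$. There, the vector with $v=1$, $\alpha=\nu$ and all other coordinates zero is killed by $\C$. The quotient of $\omega$ by this vector has coordinates $w_j$, $\alpha-\nu v$ and $\beta$. Its equations have the form \eqref{E0}--\eqref{E2}, with the coefficients of \eqref{E2} changed by multiples of $\nu^p$.

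At points of the chart above $Y_0$, the function $\nu^p$ lies in both $t\mathfrak m$ and $z\mathfrak m$. So the proof of Lemma~\ref{Lexpand} and the first paragraph of the proof of Proposition~\ref{Pone} apply to the quotient. They give smooth curves for which $\C$ acts on the quotient as one nilpotent block of length $2m+3$, with kernel in $\LL_b$. By \eqref{Edual}, $\C$ has at least two blocks on $\omega$. So the blocks are as claimed.
\end{proof}

\begin{theorem}\label{Tequal}
Let $r\ge2$ and let $0\le f\le2r$ be even. Then $\calt^f_{(r,r)}$ is irreducible if and only if $f\ge2r-2$.
\end{theorem}

\begin{proof}
The stratum $f=2r$ is open in $\calt_{(r,r)}$, so it is irreducible.

\smallskip
{\bf Case 1: $f\le2r-4$.} Let $U_a$ and $U_b$ be the open subsets of $\calt_{(r,r)}$ where $\C^2$ has rank at least $r-1$ on $\LL_a$ and on $\LL_b$ respectively. The curve of Lemma~\ref{Lasym} lies in $U_b$. So $U_b$ meets $\calt^f_{(r,r)}$, by the density statement in Theorem~\ref{Tdim}. By symmetry, so does $U_a$.

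For a non-ordinary curve, both $A$ and $B$ have a non-zero kernel. If the curve lies in $U_a\cap U_b$, it follows that $\ker\C^2=\ker\C$ has dimension $2$. Its $p$-rank is then $2r-2$. So $\calt^f_{(r,r)}$ has two disjoint non-empty open subsets.

\smallskip
{\bf Case 2: $f=2r-2$.} Let $Z$ be a component of $Z^f_{r,r}$, and let $\overline W\subset(\PP^1)^n$ be the corresponding hypersurface. Choose $l$ light and $h$ heavy so that its equation involves $x_l$ or $x_h$. The restriction of this equation to $x_l=x_h=x$ has positive degree in $x$.

Suppose the other points are general. By Lemma~\ref{Lmerge}, $\gamma=r$ unless $x$ is one of them. So $\overline W$ contains a diagonal $x_l=x_h=x_j$. Therefore $\overline Z$ contains the locus $\tau\times\calm_{r-1,r-1}$, for some tail $\tau$ of $p$-rank $0$ on the set $\{l,h,j\}$. This set is of one of two kinds, according to whether $j$ is light or heavy.

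Let $\mathcal E\subset\calm_{r,r}$ be the divisor $\det A=0$. By Lemma~\ref{LKS}, (K1) and (K2), it is smooth at $(\tau,Y)$ when $Y$ is ordinary. So only one component contains this point. If $\tau$ were singular, that component would be a boundary divisor. Hence $\tau$ is smooth.

Now attach smooth tails $\tau,\tau'$ of $p$-rank $0$, one of each kind, to a smooth ordinary curve of signature $(r-2,r-2)$. If $r=2$, attach them to each other. Near the resulting point, $A$ has corank at most two. Where the corank is one, both kernels are supported on the same smooth component, so $\mathcal E$ is smooth.

We claim that the corank two locus has codimension at least three. On the boundary, it requires both sides of a node to be non-ordinary, which proves the claim there. In the interior, Lemma~\ref{LKS} shows that its conormal space contains the product $\ker A\cdot\ker B$. A product of two pencils has dimension at least three, which proves the claim.

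Thus the hypersurface $\mathcal E$ is normal at this point. So $\tau\times\calm_{r-1,r-1}$ and $\tau'\times\calm_{r-1,r-1}$ lie in the same component. This holds for all $\tau$ and $\tau'$. Therefore all components of $Z^f_{r,r}$ agree up to relabeling, and $\calt^f_{(r,r)}$ is irreducible.
\end{proof}

\section{Concluding remarks}

When $r=s$ and $f\le2r-4$, we have found two components of $\calt^f_{(r,r)}$, exchanged by inverting the group action. We expect that there are no others, but we have not proved this. The difficulty is that Lemma~\ref{Lmild} fails when $r=s$.

The hypothesis that $p$ is odd is used for non-emptiness and in Proposition~\ref{Ppicard}. When $p\equiv1\bmod3$, the Cartier operator preserves $\LL_a$ and $\LL_b$, so the $p$-rank is the sum of two separate stable ranks. The arguments here do not decide irreducibility in that case.

\end{document}
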